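\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bh}{\mathbf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\Lc}{\Lambda_{\mathrm{cyc}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\lcm}{\operatorname{lcm}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Cyclotomic reflection and the denominator conjecture]
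{Cyclotomic Reflection and Zudilin's Denominator Conjecture for Very-Well-Poised Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r$ and $N$ be odd, and let $F(\bh)$ be the very-well-poised linear
form in $1,\zeta(r+2),\zeta(r+4),\ldots,\zeta(N-2)$ attached to
independent integer parameters $h_0,\ldots,h_N$. We prove Zudilin's
denominator conjecture: if $\Pi$ is the factorial normalization of
$F(\bh)$, then
\[
 D_{m_1}^{\,r}D_{m_2}\cdots D_{m_{N-r-1}}\,\Pi\,F(\bh)
\]
has integer coefficients. Here $D_m=\lcm(1,\ldots,m)$, and
$m_1\ge m_2\ge\cdots$ lists the numbers $h_j-1$ and $h_0-h_j-h_{j'}$.
The theorem holds for all parities of $r$ and $N$ and for every
normalization encoded by a connected graph. It can fail for a
disconnected graph.

We deduce it from a bound at each prime that involves no normalization.
The Laurent expansions at the poles are deformed with a parameter $q$ and
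studied at one cyclotomic prime at a time. There the well-poised
reflection pairs residue classes of poles whose leading terms cancel.
Unique factorization in $\Z[q^{\pm1}]$ and specialization at $q=1$ then
treat all prime powers together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Ball--Rivoal theorem on the irrationality of infinitely many odd zeta
values rests on linear forms obtained from well-poised hypergeometric
series \cite{BR01}. The strength of such a construction depends on the
common denominator of the coefficients. Partial fractions provide a
denominator that is a product of numbers $D_m=\lcm(1,\ldots,m)$. For
very-well-poised series, computations indicate that this product has one
factor too many. For Ball's series, for instance, partial fractions give
$D_n^4$, although the series equals Ap\'ery's linear form in $1$ and
$\zeta(3)$, for which $D_n^3$ suffices.

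Rivoal conjectured such a saving for a symmetric family depending on one
growing parameter \cite{Riv03}. Krattenthaler and Rivoal proved it, up to
a factor $2$ in the constant term, by turning the coefficients into
multiple sums with an identity of Andrews \cite{KR07}. Jouhet and Mosaki
proved a basic analogue \cite{JM10}. The series behind Zudilin's theorem
that one of $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ is irrational have
independent parameters, and he stated the denominator conjecture for such
series in \cite[Section~9]{Zud04}. For forms in $1,\zeta(2)$ or in
$1,\zeta(3)$, denominators of this strength are available from the
Rhin--Viola integrals \cite{RV96,RV01}. For forms in $1,\zeta(4)$,
Marcovecchio and Zudilin obtained the arithmetic needed for their
irrationality measure from a second hypergeometric construction
\cite{MZ20}. We know of no proof of Zudilin's conjecture in general.

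Fix integers $r\ge1$ and $N\ge r+2$, and put $z=(-1)^{N-r}$. Let
$\bh=(h_0;h_1,\ldots,h_N)$ be integers with $1\le h_j\le h_0/2$ for
$1\le j\le N$. With $(x)_n=x(x+1)\cdots(x+n-1)$, set
\begin{equation}\label{eq:R}
 R(t)=(2t+h_0)\,
 \frac{(t+1)_{h_0-1}^{\,r}}{\prod_{j=1}^{N}(t+h_j)_{h_0-2h_j+1}}.
\end{equation}
We assume throughout that $\deg R\le-2$, and define
\[
 F(\bh)=\frac{(-1)^{r-1}}{(r-1)!}\sum_{t=0}^{\infty}z^tR^{(r-1)}(t),
 \qquad
 \sL=\Z+\sum_{\substack{r<s\le N-2\\ s\equiv N\ (\mathrm{mod}\ 2)}}
 \Z\,\Li_s(z).
\]
Here $\Li_s(1)=\zeta(s)$ and $\Li_s(-1)=(2^{1-s}-1)\zeta(s)$. Put
\begin{equation}\label{eq:e}
 e_{0j}=h_j-1\quad(1\le j\le N),\qquad
 e_{jj'}=e_{j'j}=h_0-h_j-h_{j'}\quad(1\le j<j'\le N).
\end{equation}
Let $m_1\ge m_2\ge\cdots$ be these $N+\binom N2$ numbers, listed with
multiplicity, and let $D_0=1$.

A \emph{normalizing graph} is a loopless multigraph $\Gamma$ on
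$\{0,1,\ldots,N\}$ in which $0$ has degree $2r$ and every other vertex has
degree $2$. It has $2r$ edges at $0$ and $N-r$ other edges. Its factorial
normalization is
\[
 \Pi_\Gamma=
 \prod_{\substack{\{j,j'\}\in\Gamma\\ j,j'\ge1}}e_{jj'}!
 \Bigm/\prod_{\{0,j\}\in\Gamma}e_{0j}!\,,
\]
with edges counted with multiplicity. Zudilin's normalization belongs to
the connected graph $\Gamma_0$ with edges $\{j,j+r\}$ for $1\le j\le N-r$,
and $\{0,j\}$, $\{0,N+1-j\}$ for $1\le j\le r$. His conjecture is the case
of the next theorem in which $\Gamma=\Gamma_0$ and $r$, $N$ are odd.

\begin{theorem}[Denominator theorem for very-well-poised series]
\label{thm:main}
For every $\bh$ as above and every connected normalizing graph $\Gamma$,
\begin{equation}\label{eq:main}
 D_{m_1}^{\,r}D_{m_2}\cdots D_{m_{N-r-1}}\,\Pi_\Gamma\,F(\bh)\in\sL .
\end{equation}
\end{theorem}

For the statement without normalization, consider the integer intervals
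\[
 I_0=[1,h_0-1],\qquad I_j=[h_j,h_0-h_j]\quad(1\le j\le N).
\]
For $d\ge2$ and a residue class $C$ modulo $d$, put
\[
 n_j(C)=|C\cap I_j|,\qquad n_*(C)=\max_{j\ge1}n_j(C),\qquad
 M(C)=\sum_{j=1}^{N}n_j(C)-r\,n_0(C).
\]
Call $C$ \emph{balanced} if $n_0(C),\ldots,n_N(C)$ all have the same
parity. Set $\chi(C)=1$ in that case and $\chi(C)=0$ otherwise. Call $C$
\emph{polar} if one of its elements lies in more than $r$ of the intervals
$I_1,\ldots,I_N$. For polar $C$, define
\begin{equation}\label{eq:beta}
 \beta(C)=
 \begin{cases}
  \max\{0,\,1-M(C)\},&n_*(C)=1,\\
  1-r-M(C)+\chi(C),&n_*(C)\ge2.
 \end{cases}
\end{equation}
Let $\beta_d$ be the minimum of $\beta(C)$ over the polar classes modulo
$d$.

\begin{theorem}[Prime-by-prime bound]\label{thm:local}
One has $\beta_d=0$ for $d\ge h_0$, and
\[
 \Bigl(\prod_{p\text{ prime}}\ \prod_{a\ge1}p^{-\beta_{p^a}}\Bigr)F(\bh)
 \in\sL .
\]
\end{theorem}

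Both inclusions are proved for each of the explicit rational coefficients
in Lemma~\ref{lem:form}. No linear independence of zeta values is
involved.

\subsection*{Contributions and proof strategy}
The plan of the proof is taken from Fang and Zhou's work on cyclotomic
expansions of quantum knot invariants \cite{FZ26}. They examine a finite
sum with cyclotomic denominators at each prime $\Phi_d(q)$, where all
nonzero integers are units. They use a reflection to match the germs on
opposite residue disks, and they recover integrality over $\Z[q^{\pm1}]$
by unique factorization. We carry these three steps over to partial
fractions, with the well-poised symmetry $t\mapsto-h_0-t$ as the
reflection. No theorem about knots is needed.

Some other ingredients are also known. Proving congruences at roots of
unity and then letting $q\to1$ is the method of Guo and Zudilin
\cite{GZ19}. Pairwise cancellation of very-well-poised terms modulo a
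cyclotomic polynomial is used for truncated sums by Guo and Schlosser
\cite{GS21}. Counting zeros and poles in residue classes is the usual way
to remove large primes from denominators; see \cite{Hat90} and
\cite[Sections~7--8]{Zud04}.

The new point is the term $\chi(C)$ in \eqref{eq:beta}. In a balanced
class, the zeros and poles have a second mirror symmetry. Composing it
with the well-poised reflection gives a translation that reverses the sign
of every leading term, and this saves one power of $\Phi_d$. In an
unbalanced class, connectedness of $\Gamma$ supplies an edge whose ends
have counts of different parity, and this saves one power as well.

\section{Conventions and hypergeometric input}\label{sec:conventions}

\subsection{Multiplicities}

Let $I_*$ be the largest of the nested intervals $I_1,\ldots,I_N$, so that
$n_*(C)=|C\cap I_*|$. For $k\in\Z$, put
\[
 \mu(k)=\sum_{j=1}^{N}\mathbf 1_{I_j}(k)-r\,\mathbf 1_{I_0}(k).
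\]
Then
\begin{equation}\label{eq:R-product}
 R(t)=(2t+h_0)\prod_{k\in I_0}(t+k)^{-\mu(k)},\qquad
 \mu(h_0-k)=\mu(k),\qquad M(C)=\sum_{k\in C}\mu(k).
\end{equation}
We have $\mu\le N-r$ everywhere and $\mu\le0$ outside $I_*$. A class is
polar exactly when it contains some $k$ with $\mu(k)\ge1$. Polar classes
exist for every $d$, since $R$ has a pole.

Write $z=(-1)^\eta$ with $\eta\in\{0,1\}$, and put $S=\sum_k\mu(k)$. Each
$|I_j|$ has the parity of $h_0+1$, and $\mu$ is symmetric. Therefore
\begin{equation}\label{eq:S}
 S\equiv\eta(h_0+1)\pmod2,\qquad \sum_kk\,\mu(k)=\frac{h_0S}{2}.
\end{equation}

\subsection{The coefficients of the linear form}

Expand
\[
 R(t)=\sum_{k\in I_*}\sum_{i=1}^{N-r}\frac{b_{i,k}}{(t+k)^i},
\]
and set
\begin{equation}\label{eq:A}
 A_i=\sum_{k\in I_*}z^kb_{i,k}\quad(1\le i\le N-r),\qquad
 A_0=(-1)^r\sum_{\substack{l,k\in I_*\\ l<k}}z^l
 \Res_{t=-k}\frac{R(t)}{(t+l)^r}.
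\end{equation}
The following computation is standard; compare \cite[Section~8]{Zud04}.

\begin{lemma}\label{lem:form}
One has $A_1=0$, and $A_i=0$ whenever $i\ge1$ and $i\equiv N-r\pmod2$.
Moreover,
\begin{equation}\label{eq:form}
 F(\bh)=\sum_{i=2}^{N-r-1}\binom{i+r-2}{r-1}A_i\,\Li_{i+r-1}(z)-A_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R-product}, $R(-h_0-t)=(-1)^{S+1}R(t)$. Hence
$b_{i,h_0-k}=(-1)^{i+S+1}b_{i,k}$. Since
$z^{h_0-k}=(-1)^{\eta h_0}z^k$, equation \eqref{eq:S} gives
$A_i=(-1)^{i+\eta+1}A_i$. This proves the parity assertion, and it gives
$A_1=0$ when $\eta=1$. When $\eta=0$, $A_1$ is the sum of the residues of
$R$, which is zero because $\deg R\le-2$.

Differentiate the partial fractions and sum over $t$, using
\[
 \sum_{t\ge0}\frac{z^t}{(t+k)^s}
 =z^k\Li_s(z)-\sum_{l=1}^{k-1}\frac{z^l}{(k-l)^s}.
\]
If $z=s=1$, use partial sums instead; their divergent parts cancel because
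$A_1=0$. Expanding $(k-l-\tau)^{-r}$ in powers of $\tau=t+k$ shows that
\[
 \sum_{i}\binom{i+r-2}{r-1}\frac{b_{i,k}}{(k-l)^{i+r-1}}
 =(-1)^r\Res_{t=-k}\frac{R(t)}{(t+l)^r}.
\]
This gives \eqref{eq:form}, with $l$ running over $1\le l<k$ in the
constant term. If $1\le l<\min I_*$, then $R$ vanishes to order $r$ at
$-l$. The poles of $R(t)/(t+l)^r$ are then among the points $-k$ with
$k\in I_*$, and their residues sum to zero. These values of $l$ may
therefore be omitted.
\end{proof}

\subsection{Comparison with Zudilin's normalization}

In \cite{Zud04} our $N$ is called $q$, and $R$ is written as
\[
 (h_0+2t)\,\frac{\Gamma(h_0+t)^r}{\Gamma(1+t)^r}
 \prod_{j=1}^{N}\frac{\Gamma(h_j+t)}{\Gamma(1+h_0-h_j+t)},
\]
where $\Gamma$ denotes the gamma function in this display only. The
condition imposed there is $2(h_1+\cdots+h_N)\le(N-r)h_0$. It implies our
hypothesis, because
\begin{equation}\label{eq:degree}
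 \deg R=1-r-N-(N-r)h_0+2(h_1+\cdots+h_N).
\end{equation}
For $h_0=3n+2$ and $h_1=\cdots=h_N=n+1$, all the numbers \eqref{eq:e}
equal $n$. The denominator in \eqref{eq:main} is then $D_n^{N-2}$, which
is the power obtained in \cite{KR07} for this symmetric series.

\section{A \texorpdfstring{$q$}{q}-deformation and local algebra}
\label{sec:local}

At a prime $p$, the collisions of poles modulo $p,p^2,\ldots$ all affect
one valuation. After deformation, each modulus has its own prime, with a
residue field of characteristic zero.

\subsection{Cyclotomic local rings}

Put
\[
 \Lambda=\Z[q^{\pm1}],\qquad
 \Lc=\Lambda[\Phi_d(q)^{-1}:d\ge2],\qquad
 [n]_q=\frac{1-q^n}{1-q}\quad(n\in\Z).
\]
We have $[-n]_q=-q^{-n}[n]_q$. For $n\ne0$, the element $[n]_q$ is a unit
of $\Lambda$ times $\prod_{d\mid n,\,d\ge2}\Phi_d$, so it is a unit of
$\Lc$. Evaluation at $q=1$ is a ring homomorphism $\Lc\to\Q$.

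For $d\ge2$, let $\cO_d$ be the localization of $\Lambda$ at the prime
$(\Phi_d)$. It is a discrete valuation ring with valuation $\val_d$ and
uniformizer $\varpi=[d]_q$. Its residue field is $\Q(\xi)$, where the
image $\xi$ of $q$ is a primitive $d$th root of unity. In particular,
nonzero integers are units of $\cO_d$.

\begin{lemma}[Denominator removal and specialization]\label{lem:UFD}
Let $f\in\Lc$, and let $(v_d)_{d\ge2}$ be integers, almost all zero, such
that $\val_df\ge v_d$ for every $d$. Then, for every prime $p$,
\[
 \ord_pf(1)\ge\sum_{a\ge1}v_{p^a}.
\]
\end{lemma}

\begin{proof}
The element $g=f\prod_d\Phi_d^{-v_d}$ is the quotient of an element of
$\Lambda$ by a product of cyclotomic polynomials. These are primes of the
unique factorization domain $\Lambda$, and $g$ has nonnegative valuation
at each of them. Hence $g\in\Lambda$ and $g(1)\in\Z$. Finally,
$\Phi_d(1)=p$ if $d$ is a power of the prime $p$, and $\Phi_d(1)=1$ if
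$d\ge2$ is not a prime power.
\end{proof}

\subsection{Deformed germs and coefficients}

For $k\in I_*$, define
\begin{equation}\label{eq:rho}
 \rho_k(\tau)=\bigl([h_0-2k]_q+2\tau\bigr)
 \prod_{y\in I_0}\bigl([y-k]_q+\tau\bigr)^{-\mu(y)}
 \in\tau^{-\mu(k)}\Lc[[\tau]].
\end{equation}
At $q=1$ this is the Laurent expansion of $R(\tau-k)$. For $k\in\Z$,
define the weight
\begin{equation}\label{eq:w}
 w_k=z^kq^{\phi(k)},\qquad
 \phi(k)=\frac{\eta\,k(k-h_0)+(2-S)k}{2}.
\end{equation}
The exponent is an integer: by \eqref{eq:S}, $S$ is even if $\eta=0$, and
$h_0+S$ is odd if $\eta=1$.

Write $\Res_\tau$ for the coefficient of $\tau^{-1}$. Put
\begin{align}
 \cA_i&=\sum_{k\in I_*}w_k\Res\nolimits_\tau\,\tau^{i-1}\rho_k(\tau)
 \qquad(1\le i\le N-r),\label{eq:cAi}\\
 \cA_0&=(-1)^r\sum_{\substack{l,k\in I_*\\ l<k}}w_l
 \Res\nolimits_\tau\frac{\rho_k(\tau)}{([l-k]_q+\tau)^r}.\label{eq:cA0}
\end{align}
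These elements lie in $\Lc$, and $\cA_i$ specializes to $A_i$ at $q=1$.
For a residue class $C$ modulo $d$, let $\cA_i(C)$ be the part of the sum
with $k\in C$. If $C$ is not polar, then $\cA_i(C)=0$ for every $i\ge0$.

\subsection{Leading terms on a residue class}

Fix $d\ge2$ and a class $C$ modulo $d$. For $k\in C$, put
\begin{equation}\label{eq:c-f}
 c(C)=[h_0-2k]_\xi\prod_{y\notin C}[y-k]_\xi^{-\mu(y)},\qquad
 f_k(u)=\prod_{v\in\Z}(v+u)^{-\mu(k+dv)}.
\end{equation}
Both products are finite. The constant $c(C)\in\Q(\xi)$ is independent of
$k\in C$, because $[n]_\xi$ depends only on $n$ modulo $d$.

\begin{lemma}\label{lem:leading}
Let $k\in C\cap I_*$, let $l\in I_*\setminus\{k\}$, and write $M=M(C)$.
Each left side below belongs to $\cO_d$, and the following congruences
hold modulo $\varpi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $i\ge1$,
\[
 \varpi^{M-i}\Res\nolimits_\tau\,\tau^{i-1}\rho_k(\tau)
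 \equiv c(C)\Res\nolimits_u\,u^{i-1}f_k(u).
\]
\item If $l=k+dv$ with $v\in\Z$, then
\[
 \varpi^{M+r-1}\Res\nolimits_\tau\frac{\rho_k(\tau)}{([l-k]_q+\tau)^r}
 \equiv c(C)\Res\nolimits_u\frac{f_k(u)}{(v+u)^r}.
\]
\item If $l\notin C$, then
\[
 \varpi^{M-1}\Res\nolimits_\tau\frac{\rho_k(\tau)}{([l-k]_q+\tau)^r}
 \equiv [l-k]_\xi^{-r}\,c(C)\Res\nolimits_u f_k(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $\tau=\varpi u$. If $y=k+dv$, then
\[
 [y-k]_q+\varpi u=\varpi\bigl([v]_{q^d}+u\bigr),\qquad
 [v]_{q^d}\equiv v\pmod\varpi .
\]
The factor $[v]_{q^d}+u$ is a unit of $\cO_d[[u]]$ for $v\ne0$, and it
equals $u$ for $v=0$. If $y\notin C$, then $[y-k]_q+\varpi u$ is a unit of
$\cO_d[[u]]$ that reduces to the constant $[y-k]_\xi$. Consequently
$\varpi^{M}\rho_k(\varpi u)$ belongs to $\cO_d((u))$ and reduces to
$c(C)f_k(u)$. The same two cases describe the factor $[l-k]_q+\varpi u$.
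All three assertions now follow from
$\Res_\tau g(\tau)=\varpi\Res_ug(\varpi u)$.
\end{proof}

\begin{lemma}\label{lem:single}
If $n_*(C)=1$, then $\val_d\cA_i(C)\ge\max\{0,1-M(C)\}$ for every $i\ge0$.
\end{lemma}

\begin{proof}
Let $C\cap I_*=\{k\}$. Every $l$ that occurs in $\cA_0(C)$ lies outside
$C$. Parts (i) and (iii) of Lemma~\ref{lem:leading} therefore give the
bound $1-M(C)$.

Every $y\in C\setminus\{k\}$ has $\mu(y)\le0$, so its factor in
\eqref{eq:rho} is a polynomial. The factors with $y\notin C$, and the
factors $[l-k]_q+\tau$, are units of $\cO_d[[\tau]]$. Thus every residue
in $\cA_i(C)$ is a coefficient of a series in $\cO_d((\tau))$, which gives
the bound $0$.
\end{proof}

\section{Reflection and cancellation}\label{sec:reflection}

Fix $d\ge2$ throughout this section. For a class $C$, let $C'=h_0-C$ be
its reflection. Each $I_j$ is symmetric about $h_0/2$, so
$n_j(C')=n_j(C)$. Hence $C$ and $C'$ have the same $M$, $n_*$, and $\chi$,
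and one is polar if and only if the other is.

\subsection{The second mirror of a balanced class}

\begin{lemma}\label{lem:mirror}
Let $C$ be balanced and meet $I_*$. Let $\nu\in\{0,1\}$ be the common
parity of the $n_j(C)$. There is an integer $g$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k\mapsto g-k$ maps $C\cap I_j$ onto itself for $0\le j\le N$;
\item $g-2k\equiv(\nu+1)d\pmod{2d}$ for every $k\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C\cap I_j$ is nonempty. It is an arithmetic progression with
difference $d$. Let $g_j$ be the sum of its least and greatest elements,
so that $k\mapsto g_j-k$ preserves it.

The least element exceeds $\min I_j$ by a number in $[0,d-1]$, and
$\max I_j$ exceeds the greatest element by a number in $[0,d-1]$. Since
$\min I_j+\max I_j=h_0$, we get $|g_j-h_0|<d$. If $k_j$ is the least
element and $k\in C$, then
\[
 g_j-2k=2(k_j-k)+(n_j(C)-1)d\equiv(\nu+1)d\pmod{2d}.
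\]
The integers $g_j$ are thus congruent modulo $2d$ and lie in an open
interval of length $2d$. They have a common value $g$, which satisfies
(i) and (ii).
\end{proof}

Composing this mirror with the well-poised reflection gives the
translation
\begin{equation}\label{eq:star}
 k\longmapsto k^*=h_0-(g-k)=k+h_0-g .
\end{equation}
It maps $C$ onto $C'$, and it maps $C\cap I_j$ onto $C'\cap I_j$ for every
$j$. Hence $\mu(k^*)=\mu(k)$ for all $k\in C$, and therefore
\begin{equation}\label{eq:same-shape}
 f_{k^*}(u)=f_k(u)\qquad(k\in C).
\end{equation}

\subsection{The sign of the leading constant}

Let $\bar w_k$ denote the value of $w_k$ at $q=\xi$.

\begin{lemma}\label{lem:sign}
Let $C$ be balanced and meet $I_*$. For every $k\in C$,
\[
 \bar w_{k^*}\,c(C')=-\bar w_k\,c(C).
\]
\end{lemma}

\begin{proof}
Compute $c(C')$ with the representative $h_0-k$, and replace $y$ by
$h_0-y$ in the product. This gives
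\[
 c(C')=[2k-h_0]_\xi\prod_{y\notin C}[k-y]_\xi^{-\mu(y)}.
\]
Apply $[-n]_\xi=-\xi^{-n}[n]_\xi$ to every factor. By \eqref{eq:S},
\[
 \sum_{y\notin C}\mu(y)=S-M(C),\qquad
 \sum_{y\notin C}(y-k)\mu(y)\equiv\sum_{y\in\Z}(y-k)\mu(y)
 =\frac{(h_0-2k)S}{2}\pmod d .
\]
It follows that
\[
 c(C')=-(-1)^{S-M(C)}\xi^{(h_0-2k)(S-2)/2}\,c(C).
\]
On the other hand, \eqref{eq:w} gives
$w_{h_0-k}=(-1)^{\eta h_0}q^{(h_0-2k)(2-S)/2}w_k$. The powers of $\xi$
cancel in the product. Modulo $2$ we have $S+\eta h_0\equiv\eta$ and
$M(C)\equiv(N-r)\nu\equiv\eta\nu$. Thus
\begin{equation}\label{eq:first-mirror}
 \bar w_{h_0-k}\,c(C')=-(-1)^{\eta(\nu+1)}\,\bar w_k\,c(C)
 \qquad(k\in C).
\end{equation}

We next check that
\begin{equation}\label{eq:period}
 \bar w_{k+d}=(-1)^\eta\,\bar w_k .
\end{equation}
If $\eta=0$, then $\phi(k)=(1-S/2)k$ with $S/2\in\Z$, and the identity is
clear. If $\eta=1$, then $\phi(k+d)-\phi(k)=d(d+n)/2$ with
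$n=2k-h_0+2-S$ odd. For odd $d$ this is a multiple of $d$, while $z^d=-1$.
For even $d$ it is an odd multiple of $d/2$, while $z^d=1$ and
$\xi^{d/2}=-1$. This proves \eqref{eq:period}.

By \eqref{eq:period} and Lemma~\ref{lem:mirror}(ii),
$\bar w_{g-k}=(-1)^{\eta(\nu+1)}\bar w_k$. Applying
\eqref{eq:first-mirror} to $g-k\in C$ finishes the proof.
\end{proof}

\subsection{Cancellation at one cyclotomic prime}

Put $\kappa_0=1-r$, and $\kappa_i=i$ for $i\ge1$.

\begin{proposition}[Cancellation between reflected classes]
\label{prop:cancel}
For every class $C$ modulo $d$ and every $0\le i\le N-r$,
\[
 \val_d\bigl(\cA_i(C)+\cA_i(C')\bigr)\ge\kappa_i-M(C)+\chi(C).
\]
\end{proposition}

\begin{proof}
Write $M=M(C)=M(C')$. By Lemma~\ref{lem:leading}, every term of $\cA_i(C)$
and $\cA_i(C')$ has valuation at least $\kappa_i-M$. This settles the case
$\chi(C)=0$. If $C$ misses $I_*$, both sums are empty. We may therefore
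assume that $C$ is balanced and meets $I_*$.

For $i\ge1$, Lemma~\ref{lem:leading}(i) gives
\[
 \varpi^{M-\kappa_i}\cA_i(C)\equiv
 \sum_{k\in C\cap I_*}\bar w_k\,c(C)\Res\nolimits_u\,u^{i-1}f_k(u)
 \pmod\varpi .
\]
For $i=0$, the terms with $l\notin C$ have valuation at least
$1-M>\kappa_0-M$. Hence Lemma~\ref{lem:leading}(ii) gives
\[
 \varpi^{M-\kappa_0}\cA_0(C)\equiv(-1)^r
 \sum_{\substack{l,k\in C\cap I_*\\ l<k}}\bar w_l\,c(C)
 \Res\nolimits_u\frac{f_k(u)}{\bigl((l-k)/d+u\bigr)^r}
 \pmod\varpi .
\]
The same formulas hold for $C'$. The translation \eqref{eq:star} is a
bijection from $C\cap I_*$ to $C'\cap I_*$ that preserves order and
differences. By \eqref{eq:same-shape}, it leaves each residue in these
sums unchanged. By Lemma~\ref{lem:sign}, it reverses the sign of the
constant in front of the residue. The reductions for $C$ and $C'$
therefore add to zero.
\end{proof}

\section{The global denominator}\label{sec:global}

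\subsection{Global denominator removal}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $d\ge h_0$, a polar class meets $I_0$ in a single point $k$, and
$M(C)=\mu(k)\ge1$. Thus $\beta_d=0$.

For every $d\ge2$, reflection permutes the polar classes, so
\begin{equation}\label{eq:double}
 2\cA_i=\sum_{C\text{ polar}}\bigl(\cA_i(C)+\cA_i(C')\bigr).
\end{equation}
The summand indexed by $C$ has valuation at least $\beta(C)$. For
$n_*(C)=1$ this is Lemma~\ref{lem:single}. For $n_*(C)\ge2$ it follows
from Proposition~\ref{prop:cancel}, because $\kappa_i\ge1-r$. Since $2$ is
a unit of $\cO_d$, we obtain $\val_d\cA_i\ge\beta_d$.

Now $\cA_i$ itself belongs to $\Lc$, so Lemma~\ref{lem:UFD} gives
\begin{equation}\label{eq:ordA}
 \ord_pA_i\ge\sum_{a\ge1}\beta_{p^a}\qquad(0\le i\le N-r)
\end{equation}
for every prime $p$, including $p=2$. The theorem follows from
Lemma~\ref{lem:form}.
\end{proof}

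\subsection{The edge inequality}

Fix a connected normalizing graph $\Gamma$, and put
\[
 \lambda_d=\sum_{\substack{\{j,j'\}\in\Gamma\\ j,j'\ge1}}\fl{e_{jj'}/d}
 -\sum_{\{0,j\}\in\Gamma}\fl{e_{0j}/d}.
\]
By Legendre's formula,
\begin{equation}\label{eq:Legendre}
 \ord_p\Pi_\Gamma=\sum_{a\ge1}\lambda_{p^a}.
\end{equation}

\begin{lemma}\label{lem:edge}
Every class $C$ modulo $d$ satisfies
\begin{equation}\label{eq:edge}
 M(C)-\chi(C)\le\lambda_d+N-r-1 .
\end{equation}
Consequently, $\lambda_d+\beta_d\ge2-N$.
\end{lemma}

\begin{proof}
Write $n_j=n_j(C)$. For an edge $\{j,j'\}$ with $j,j'\ge1$,
\[
 \mathbf 1_{I_j}+\mathbf 1_{I_{j'}}
 =\mathbf 1_{[h_j,\,h_0-h_{j'}]}+\mathbf 1_{[h_{j'},\,h_0-h_j]}.
\]
Each interval on the right has $e_{jj'}+1$ elements. Hence
\begin{equation}\label{eq:edge1}
 n_j+n_{j'}\le2\fl{e_{jj'}/d}+2 .
\end{equation}
For an edge $\{0,j\}$, the set $I_0\setminus I_j$ consists of two
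intervals with $e_{0j}$ elements each. Hence
\begin{equation}\label{eq:edge2}
 n_j-n_0\le-2\fl{e_{0j}/d}.
\end{equation}
Summing over all edges gives $2M(C)\le2\lambda_d+2(N-r)$. This proves
\eqref{eq:edge} when $C$ is balanced.

If $C$ is not balanced, connectedness provides an edge whose ends have
counts of different parity. For that edge, the left side of
\eqref{eq:edge1} or \eqref{eq:edge2} is odd and the right side is even.
The summed inequality is then strict, and \eqref{eq:edge} follows.

Finally, let $C$ be polar. If $n_*(C)\ge2$, then \eqref{eq:edge} gives
$\lambda_d+\beta(C)\ge2-N$. If $n_*(C)=1$, it gives
$\lambda_d+\beta(C)\ge\lambda_d+1-M(C)\ge1-(N-r)\ge2-N$.
\end{proof}

\subsection{Moduli that exceed most of the parameters}

Let $E(d)$ be the number of entries of the list $m_1,m_2,\ldots$ that are
at least $d$.

\begin{lemma}\label{lem:large}
Suppose that $E(d)\le N-r-2$. Then
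\[
 \lambda_d+\beta_d\ge
 \begin{cases}
  0,&E(d)=0,\\
  1-r-E(d),&E(d)\ge1.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $E(d)=E_0+E_1$, where $E_0$ counts the $e_{0j}\ge d$ and $E_1$
counts the $e_{jj'}\ge d$ with $1\le j<j'$. The hypothesis implies
$E(d)<N-1$.

We first bound $\lambda_d$. Suppose that $e_{0j}\ge2d$ for some $j$. For
every $j'\ge1$ different from $j$,
\[
 e_{0j'}+e_{jj'}=h_0-h_j-1\ge e_{0j}\ge2d,
\]
so one of the two summands is at least $d$. This would give
$E(d)\ge N-1$. Thus every $e_{0j}$ is less than $2d$.

It follows that $-\lambda_d$ is at most the number of edges from $0$ to
the set $V=\{j:e_{0j}\ge d\}$. That number is at most
$\min\{2r,2E_0\}$, which is at most $r-1+E_0$ unless $E_0=r$. If $E_0=r$
and there are $2r$ such edges, then no edge leaves $V\cup\{0\}$. This
contradicts connectedness, since $N>r$. Therefore
\begin{equation}\label{eq:lambda-bound}
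 -\lambda_d\le r-1+E_0,\qquad\text{and}\qquad
 \lambda_d\ge0\ \text{ if }E_0=0 .
\end{equation}

Let $C$ be polar. If $n_*(C)=1$, then $\beta(C)\ge0$, and
\eqref{eq:lambda-bound} gives the required bound for $\lambda_d+\beta(C)$.
Assume from now on that $n_*(C)\ge2$, and write $n_j=n_j(C)$.

If $n_j\ge3$ for some $j\ge1$, then $h_0-2h_j\ge2d$. In that case
$e_{jj'}\ge h_0/2-h_j\ge d$ for all $j'\ge1$ different from $j$, and again
$E(d)\ge N-1$. Hence $n_j\le2$ for $j\ge1$. Let $a$ and $b$ be the numbers
of indices $j\ge1$ with $n_j=1$ and $n_j=2$, respectively. Then $b\ge1$
and $n_0\ge2$. Since $C$ is polar, $a+b\ge r+1\ge2$.

Suppose that $j,j'\ge1$ are distinct, $n_j=2$, and $n_{j'}\ge1$. Choose
distinct points $k\in C\cap I_j$ and $k'\in C\cap I_{j'}$. Then
$d\le|k-k'|\le e_{jj'}$. Counting such pairs gives
\[
 E_1\ge ab+\binom b2\ge1 .
\]
In particular, the present case does not occur when $E(d)=0$.

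We claim that
\begin{equation}\label{eq:count}
 a+2b-n_0-\chi(C)\le E_1 .
\end{equation}
If $a\ge1$, then $ab\ge a+b-1$ and $\binom b2\ge b-1$. Thus
$E_1\ge a+2b-2$, and the claim follows from $n_0\ge2$. If $a=0$, then
either $n_0\ge3$, or $n_0=2$ and $C$ is balanced. Hence
$n_0+\chi(C)\ge3$, and the claim follows from
$\binom b2-(2b-3)=(b-2)(b-3)/2\ge0$.

Since $M(C)=a+2b-rn_0$ and $rn_0\ge n_0+r-1$, equations
\eqref{eq:lambda-bound} and \eqref{eq:count} give
\[
 M(C)-\chi(C)-\lambda_d\le a+2b-n_0-\chi(C)+E_0\le E(d).
\]
This says that $\lambda_d+\beta(C)\ge1-r-E(d)$.
\end{proof}

\subsection{Proof of the denominator theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathsf D=D_{m_1}^{\,r}D_{m_2}\cdots D_{m_{N-r-1}}$. Since
$\ord_pD_m$ is the number of $a\ge1$ with $p^a\le m$,
\[
 \ord_p\mathsf D=\sum_{a\ge1}\delta_{p^a},\qquad
 \delta_d=
 \begin{cases}
  0,&E(d)=0,\\
  r-1+E(d),&1\le E(d)\le N-r-2,\\
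  N-2,&E(d)\ge N-r-1.
 \end{cases}
\]
For every $d\ge2$ we have $\delta_d+\lambda_d+\beta_d\ge0$. This is
Lemma~\ref{lem:large} in the first two cases and Lemma~\ref{lem:edge} in
the third. By \eqref{eq:ordA} and \eqref{eq:Legendre},
\begin{equation}\label{eq:coefficientwise}
 \mathsf D\,\Pi_\Gamma A_i\in\Z\qquad(0\le i\le N-r).
\end{equation}
Lemma~\ref{lem:form} now gives \eqref{eq:main}.
\end{proof}

\section{Consequences of the denominator theorem}\label{sec:consequences}

\subsection{The coefficients of the zeta values}

\begin{corollary}\label{cor:individual}
For every connected normalizing graph $\Gamma$ and $2\le i\le N-r-1$,
\[
 D_{m_1}^{\,N-r-1-i}\,\Pi_\Gamma A_i\in\Z .
\]
In particular, the coefficient of $\Li_{N-2}(z)$ in $\Pi_\Gamma F(\bh)$ is
an integer.
\end{corollary}

\begin{proof}
Equation \eqref{eq:double}, Proposition~\ref{prop:cancel}, and
\eqref{eq:edge} give $\val_d\cA_i\ge-\lambda_d-(N-r-1-i)$ for every
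$d\ge2$. If $d>m_1$, then $E(d)=0$, and Lemma~\ref{lem:large} gives
$\val_d\cA_i\ge\beta_d\ge-\lambda_d$. Apply Lemma~\ref{lem:UFD} and
\eqref{eq:Legendre}.
\end{proof}

\subsection{Permutations of the parameters}

Zudilin proposed to combine his conjecture with permutations of
$h_1,\ldots,h_N$, in the manner of Rhin and Viola
\cite[Section~9]{Zud04}. A permutation changes the graph but fixes the
$A_i$ and the $m_j$. The resulting savings are contained in the next
statement.

\begin{corollary}
In \eqref{eq:main}, one may replace $\Pi_\Gamma$ by
$\prod_pp^{\min_\Gamma\ord_p\Pi_\Gamma}$, where the minimum is taken over
all connected normalizing graphs.
\end{corollary}

\begin{proof}
At each prime, apply \eqref{eq:coefficientwise} to a graph that attains
the minimum.
\end{proof}

\subsection{Multiple integrals}

Let $r=1$ and $N=\ell+2$. Define $Q_0=1$ and
$Q_\ell(x_1,\ldots,x_\ell)=1-x_1Q_{\ell-1}(x_2,\ldots,x_\ell)$, and put
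\[
 J_\ell(\bh)=\int_{[0,1]^\ell}
 \frac{\prod_{j=1}^{\ell}x_j^{h_{j+1}-1}(1-x_j)^{h_0-h_{j+1}-h_{j+2}}}
      {Q_\ell(x_1,\ldots,x_\ell)^{h_1}}\,dx_1\cdots dx_\ell .
\]
For positive integer parameters, Zudilin's identity
\cite[Theorem~5]{Zud03} states that $J_\ell(\bh)=\Pi_{\Gamma_0}F(\bh)$,
provided that $2\sum_{j\ge1}h_j<(\ell+1)(h_0+1)$ and
$h_j+h_{j+1}\le h_0$ for $1\le j\le\ell+1$. By \eqref{eq:degree}, our
standing hypotheses imply both conditions. Theorem~\ref{thm:main}
therefore gives a denominator with one factor for each variable of
integration.

\begin{corollary}
For every $\ell\ge2$ and every $\bh$ as in Section~\ref{sec:intro},
\[
 D_{m_1}D_{m_2}\cdots D_{m_\ell}\,J_\ell(\bh)\in
 \Z+\sum_{\substack{2\le s\le\ell\\ s\equiv\ell\ (\mathrm{mod}\ 2)}}
 \Z\,\Li_s\bigl((-1)^{\ell+1}\bigr).
\]
\end{corollary}

\section{Examples}\label{sec:examples}

In both examples, $r=1$ and $N=5$.

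\subsection{Cancellation and sharpness}

Let $\bh=(8;1,2,2,2,2)$. Then
\[
 R(t)=\frac{2t+8}{(t+2)_5^4},\qquad
 \Pi_{\Gamma_0}=5!\,4!^3,\qquad m_1=m_2=m_3=5 .
\]
For $k=2,\ldots,6$, the numbers $\Pi_{\Gamma_0}b_{3,k}$ are
\[
 -\frac{470}{3},\qquad-\frac{17920}{3},\qquad12960,\qquad
 -\frac{17920}{3},\qquad-\frac{470}{3}.
\]
The reflection $k\mapsto8-k$ pairs equal terms, so it does not remove the
denominator $3$. The class of $2$ modulo $3$ is balanced, with $g=7$ and
$k^*=k+1$. This translation pairs $2$ with $3$ and $5$ with $6$, and each
pair has sum $-6130$. The full linear form is
\[
 \Pi_{\Gamma_0}F(\bh)=700\,\zeta(3)-\frac{181750993}{216000}.
\]
The fraction is reduced, and $216000=D_5^3$. Thus the denominator in
Theorem~\ref{thm:main} is exact in this example.

\subsection{Connectedness cannot be dropped}

Let $\bh=(5;1,2,2,2,2)$. Then $m_1=m_2=m_3=2$, and
\[
 F(\bh)=\sum_{t\ge0}\frac{2t+5}{(t+2)^4(t+3)^4}
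 =\frac{77}{16}-4\zeta(3).
\]
For the connected graph $\Gamma_0$ we have $\Pi_{\Gamma_0}=2$, and
$D_2^3\,\Pi_{\Gamma_0}F(\bh)=77-64\zeta(3)$. Now let $\Gamma$ consist of a
double edge $\{0,1\}$ and a cycle through $2,3,4,5$. Then $\Pi_\Gamma=1$,
and
\[
 D_2^3\,\Pi_\Gamma F(\bh)=\frac{77}{2}-32\zeta(3).
\]
This number is not in $\Z+\Z\zeta(3)$, because $\zeta(3)$ is irrational.

\section{Conclusion and further questions}\label{sec:conclusion}

At each cyclotomic prime, a balanced class gains one order by cancellation
with its reflection, and an unbalanced class gains one order from an edge
of the normalizing graph. Together with the estimate for large moduli,
this proves Zudilin's conjecture at every prime, as well as its analogues
for even zeta values and for alternating series.

We leave two questions. First, we have not optimized
Theorem~\ref{thm:local} numerically against the asymptotics of $F(\bh)$,
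and we claim no new irrationality statement. For which directions of the
parameters does the term $\chi(C)$ improve the known Diophantine
estimates? Second, eliminating $\zeta(3)$ between two contiguous forms in
$1,\zeta(3),\zeta(5)$ produces approximations to $\zeta(5)$ whose observed
denominators are smaller than the products of the bounds proved here
\cite{Zud02,BZ22}. Proposition~\ref{prop:cancel} uses only the leading
term on each residue class. Do the next terms of a suitable deformation
account for that additional saving?

\end{document}
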